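\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{remark}{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\bbT{\mathbb T}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\eps{\varepsilon}
\newcommand\jb[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{On the convergence of the method of fundamental solutions in three~dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The method of fundamental solutions approximates the solution of a boundary value
problem by $N$ point sources lying off the boundary, with strengths determined by
collocation at $N$ boundary nodes. For a general surface in three dimensions, it has
not been known whether this square system is solvable or whether the approximations
converge. We prove both for the Laplace and Helmholtz Dirichlet problems, on any
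smooth closed surface and for any quasi-uniform nodes, with the sources placed on the
normals through the nodes. If $h$ is the node spacing and the offset $\delta$ of the
sources lies in a suitable range, the uniform error for smooth data is
$O(\delta^{-1/2}e^{-\theta\delta/h})$. This gives every algebraic order on smooth
surfaces, and the rate $\exp(-cN^{1/3})$ for analytic surfaces and data. With
$\delta/h$ fixed, the method converges in mean square for all continuous data. The
proof uses an expansion analogous to the off-surface expansions used in quadrature by expansion.
\end{abstract}

\begin{keywords}
Method of fundamental solutions, charge simulation method, collocation, local
expansion, stability, Laplace equation, Helmholtz equation.
\end{keywords}

\begin{AMS}
65N80, 65N35, 65N12, 31B10, 35J05
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{THE METHOD OF FUNDAMENTAL SOLUTIONS IN THREE DIMENSIONS}
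{THE METHOD OF FUNDAMENTAL SOLUTIONS IN THREE DIMENSIONS}

\section{Introduction}

The method of fundamental solutions (MFS), also called the charge simulation method,
goes back to Kupradze and Aleksidze~\cite{KA}. It represents the solution of an
elliptic boundary value problem as the field of finitely many point sources outside
the domain. Since it needs neither a mesh nor a quadrature rule, it is very widely
used; see the surveys~\cite{CH,FK}. In its basic form it leads to a square linear
system. We address the question, open for general surfaces in three dimensions, of
whether that system can be solved and whether the resulting fields converge.

Let $\Gamma\subset\bbR^3$ be a connected, compact, smooth surface without boundary.
Its complement has a bounded component $D_-$ and an unbounded component $D_+$. We let
$D$ be either one, and $n$ the unit normal pointing out of $D$. The problem is
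\begin{equation}\label{bvp}
  (\Delta+k^2)u=0\ \text{ in }D,\qquad u=f\ \text{ on }\Gamma,
\end{equation}
where $k\geq0$. If $D=D_+$, the solution is outgoing when $k>0$ and tends to zero at
infinity when $k=0$. We assume throughout that $k^2$ is not a Dirichlet eigenvalue of
$D_-$, and we write $G_k(x,y)=e^{ik|x-y|}/|x-y|$. The method has three steps:
\begin{enumerate}
\item choose nodes $x_1,\dots,x_N$ on $\Gamma$;
\item choose $\delta>0$ and place sources at $y_j=x_j+\delta n(x_j)$;
\item put $u_N=\sum_jc_jG_k(\cdot,y_j)$, where the strengths solve
\begin{equation}\label{mfs}
  \sum_{j=1}^NG_k(x_i,y_j)c_j=f(x_i),\qquad i=1,\dots,N.
\end{equation}
\end{enumerate}
The nodes are only required to be quasi-uniform: every point of $\Gamma$ is within
$h$ of a node, and distinct nodes are at least $\beta h$ apart, with $\beta>0$ fixed.
Thus $N$ is comparable to $h^{-2}$.

The existing theory of collocation MFS is essentially planar. Katsurada and
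Okamoto~\cite{KO88} analyzed equispaced points on a circle, where the matrix is
circulant. Geometric convergence was then obtained on analytic curves, with nodes and
sources at conformal images of equispaced points~\cite{K90,KO96}. Related planar
results are in~\cite{BB,Kangro}. Neither conformal maps nor equispaced points are
available on a general surface. In three dimensions there are density and
approximation theorems~\cite{Bog,IP,Smyrlis}. These show that good strengths exist,
but not that collocation finds them. Recent computational work either oversamples and
selects $\delta$ by experiment~\cite{CBM}, or uses a square system while noting that
its invertibility is not guaranteed~\cite{Levin}.

\begin{remark}
The closest results concern symmetric kernels. On a sphere, with $k=0$, the matrix
in~\eqref{mfs} is symmetric and positive definite, and the theory of kernel
interpolation applies~\cite{Wendland}. Hon and Schaback~\cite{HS} obtained a
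convergent method on star-shaped domains by replacing the fundamental solution with a
positive definite harmonic kernel. We borrow two tools from this theory: lower bounds
based on the separation of the nodes~\cite{NW}, and error bounds based on polynomial
reproduction~\cite{JSW,MN}.

On a general surface the MFS matrix is not symmetric. Its entries differ from those of
a positive definite matrix by amounts that are only algebraically small, while the
least eigenvalue of the latter is exponentially small in $\delta/h$. An entrywise
comparison therefore breaks down just when the method becomes accurate.
\end{remark}

We consider two ranges for the offset:
\begin{itemize}
\item[(I)] $\Gamma$ is $C^\infty$ and $h\leq\delta\leq Ah\log(1/h)$, where $A>0$ is
arbitrary but fixed;
\item[(II)] $\Gamma$ is real-analytic and $h\leq\delta\leq c_0h^{1/3}$, where
$c_0\in(0,1]$ is a small constant depending on $\Gamma$, $\beta$ and $k$.
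\end{itemize}
In both cases we prove that~\eqref{mfs} is uniquely solvable for small $h$. If $f$ is
$C^\infty$ in case~(I), or analytic in case~(II), we also prove that
\begin{equation}\label{main}
  \sup_{\overline D}|u-u_N|\leq C\delta^{-1/2}e^{-\theta\delta/h},
\end{equation}
with an absolute constant $\theta>0$. If $\delta/h$ stays bounded, we prove
convergence in $L^2(\Gamma)$ for every continuous $f$.

The argument has a parallel in the analysis of quadrature by expansion (QBX) by Epstein,
Greengard and Kl\"ockner~\cite{EGK}. In QBX~\cite{QBX}, a layer potential is recovered
on $\Gamma$ from its expansion about a center at a small distance from $\Gamma$. The
target lies at the very edge of the region of convergence, so no geometric ratio makes
the terms small. The point of~\cite{EGK} is that smoothness does so instead: each
order gains a power of the distance to the center. The two methods are closely
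related, since the transpose of the matrix in~\eqref{mfs} evaluates a discretized
layer potential at the QBX centers $y_j$. (For the stability of QBX itself,
see~\cite{WA}.)

A similar gain occurs for the kernel of~\eqref{mfs}. We expand it about a center at
distance $\delta$ from the surface, but displaced in a fourth coordinate direction.
The leading term is then positive definite. The true source is not close to this
center on the scale $\delta$, yet the smoothness of $\Gamma$ gains a power of $\delta$
at each order. The main work is to show that this gain persists in the energy norm of
the leading term.

The expansion and its estimates occupy Section~\ref{sec:exp}. Stability is deduced in
Section~\ref{sec:stab}, first for the Laplace and then for the Helmholtz equation. In
the latter case we also use the one-sided smoothness of layer potentials, as
in~\cite{EGK}. Section~\ref{sec:err} contains the error estimates.

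\section{Local expansion of the kernel}\label{sec:exp}

We assume from now on that (I) or (II) holds and that $h$ is sufficiently small. The
constants $C$ and $c$ may depend on $\Gamma$, $\beta$, $k$ and, in case~(I), on $A$.
They do not depend on $h$, $\delta$, $c_0$ or the nodes. The small parameter of the
analysis is
\begin{equation}
  \eps=\delta+\delta^3/h.
\end{equation}
It tends to zero with $h$ in case~(I), and it is at most $2c_0$ in case~(II).

\subsection{The middle surface}

For $x,y\in\Gamma$ put $X=x+\frac\delta2n(x)$ and $Y=y+\frac\delta2n(y)$. These points
lie on a parallel surface $\Sigma$, halfway between the nodes and the sources. Its
normal at $X$ is $n_X=n(x)$. We use the map $x\mapsto X$ to identify functions and
measures on $\Gamma$ with those on $\Sigma$. The images $X_j$ of the nodes are at
least $\beta h/2$ apart, and the closed balls $U_j$ of radius $2h$ about them cover
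$\Sigma$.

Let $z=X-Y$ and $r=|x-y-\delta n(y)|=|z-\frac\delta2(n_X+n_Y)|$. Then
\begin{equation}\label{QE}
\begin{gathered}
  r^2=Q+E,\qquad Q=|z|^2+\delta^2,\\
  E=-\delta\,z\cdot(n_X+n_Y)-\tfrac14\delta^2|n_X-n_Y|^2.
\end{gathered}
\end{equation}
Here $Q$ is the squared distance in $\bbR^4$ from $(X,0)$ to the center $(Y,\delta)$.
The kernel of the method is $\cG_k(X,Y)=e^{ikr}/r$.

By a \emph{coefficient} we mean a function of $(x,y,\delta)\in\Gamma\times\Gamma\times
(-\delta_1,\delta_1)$, for some $\delta_1>0$, which is $C^\infty$ in case~(I) and
real-analytic in case~(II). We need the following consequence of Cartan's
Theorem~B~\cite{Cartan,Grauert}. If $S$ is a closed analytic submanifold of a
real-analytic manifold $M$, and $g$ is analytic near $S$, then some analytic function
on $M$ agrees with $g$ to first order along $S$. The $C^\infty$ version follows by
using a cutoff function.

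Regard a neighborhood of $\Gamma$ as a subset of a large flat torus $\bbT^3$. The
triples $(X,Y,\delta)$ form a closed submanifold of
$\bbT^3\times\bbT^3\times(-\delta_1,\delta_1)$, and a coefficient extends to a
neighborhood of it by normal projection. It therefore extends to the whole product,
and so it has a Fourier series
\begin{equation}\label{fourier}
  a=\sum_{\eta,\eta'}\widehat a(\eta,\eta';\delta)\,e^{i(\eta\cdot X+\eta'\cdot Y)}.
\end{equation}
Uniformly for small $\delta$, the numbers $\widehat a$ decay faster than any power of
$|\eta|+|\eta'|$ in case~(I), and exponentially in case~(II).

The same theorem, applied to the signed distance from $\Sigma$, gives a function
$\rho$ on $\bbT^3\times(-\delta_1,\delta_1)$ with $\rho=0$ and $\nabla\rho=n$ on
$\Sigma$. The error formula for the trapezoidal rule, applied to
$\frac{d}{ds}\rho(Y+sz)$, and the fundamental theorem of calculus give
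\begin{align*}
  z\cdot(n_X+n_Y)&=\int_0^1s(1-s)\,\big[(z\cdot\nabla)^3\rho\big](Y+sz)\,ds,\\
  n_X-n_Y&=\int_0^1\big[(z\cdot\nabla)\nabla\rho\big](Y+sz)\,ds.
\end{align*}
Since $e^{|z|^2}$ is a coefficient, there are coefficients $a_\gamma$ such that
\begin{equation}\label{Eform}
  E=e^{-|z|^2}\sum_{2\leq|\gamma|\leq3}\delta^{4-|\gamma|}z^\gamma a_\gamma.
\end{equation}
The Gaussian factor is inserted to make the Fourier transforms below well behaved at
the origin. In particular $|E|\leq C\delta Q$, so the expansion
\begin{equation}\label{series}
  \cG_0=Q^{-1/2}+\sum_{l=1}^\infty\binom{-1/2}{l}E^lQ^{-1/2-l}
\end{equation}
converges uniformly on $\Sigma\times\Sigma$.

\subsection{Norms and multipliers}

We use the transform $\widehat\mu(\xi)=\int e^{-i\xi\cdot X}d\mu$ on $\bbR^3$, and
write $\jb\xi=1+|\xi|$. Recall that
\begin{equation}\label{bessel}
  \int_0^\infty e^{-as-b/s}\,\frac{ds}{s^2}=2\sqrt{a/b}\,K_1(2\sqrt{ab}),
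  \qquad K_1(t)\asymp t^{-1}(1+t)^{1/2}e^{-t},
\end{equation}
where $K_1$ is the modified Bessel function. Writing $Q^{-1/2}$ as an integral of
Gaussians, we find that its Fourier transform in $z$ is
\begin{equation}\label{m}
  m(\xi)=\frac{4\pi\delta}{|\xi|}K_1(\delta|\xi|)
  \asymp|\xi|^{-2}(1+\delta|\xi|)^{1/2}e^{-\delta|\xi|}.
\end{equation}

It is convenient to modify this weight near zero and beyond the frequencies that the
nodes resolve. Let $L=\Lambda/h$, where $\Lambda\geq2$ depends only on $\beta$ and is
chosen in Section~\ref{sec:lap}. Define the radial, decreasing functions
\begin{gather*}
  w_0(\xi)=\jb\xi^{-2}(1+\delta|\xi|)^{1/2}e^{-\delta|\xi|},\\
  w(\xi)=\begin{cases}w_0(\xi),&|\xi|\leq L,\\ w_0(L)(L/|\xi|)^6,&|\xi|>L,\end{cases}
  \qquad w'(\xi)=\jb\xi^{-2}w(\xi).
\end{gather*}
Because $\delta L\geq2$, they satisfy
\begin{equation}\label{wfacts}
  w_0\leq Ce^{-|\xi|/L}w,\qquad
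  w\leq C\jb\xi^{-2}(1+h|\xi|)^{-4},\qquad
  \int w\,d\xi\leq C/\delta.
\end{equation}
For a complex measure $\mu$ on $\Sigma$ we put
\[
  \|\mu\|_w^2=(2\pi)^{-3}\int w(\xi)|\widehat\mu(\xi)|^2d\xi,
\]
and define $\|\mu\|_{w'}$ in the same way. For a continuous kernel $H$ we write
\[
  H[\mu,\nu]=\iint H(X,Y)\,d\mu(Y)\,d\overline\nu(X),
\]
and we let $\|H\|$ be the least constant with
$|H[\mu,\nu]|\leq\|H\|\,\|\mu\|_w\|\nu\|_w$ for all measures on $\Sigma$. If $H$
depends only on $z$ and $|\widehat H|\leq Mw$, then $\|H\|\leq M$.

We first show that coefficients act as bounded multipliers. Each of $w$ and $w'$ is
$\exp(-\delta\min(|\xi|,L))$ times a radial function whose logarithmic derivative is
at most $14/\jb\xi$ in absolute value. Multiplication of a measure by
$e^{i\eta\cdot X}$ translates its Fourier transform, and so increases either norm by
at most the factor
\[
  W(\eta)=\jb\eta^7\exp\big(\tfrac12\delta\min(|\eta|,L)\big).
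\]
In case~(II) we use $W(\eta)\leq\jb\eta^7e^{\delta|\eta|/2}$. In case~(I) the
exponential is less than $2$ for $|\eta|\leq1/\delta$. For $|\eta|>1/\delta$ it is at
most $h^{-\Lambda A/2}\leq|\eta|^{\Lambda A}$, since $\delta\leq h^{1/2}$. In both
cases, therefore, $\sum|\widehat a(\eta,\eta';\delta)|W(\eta)W(\eta')$ is bounded
uniformly for small $h$. By~\eqref{fourier}, for every coefficient $a$ and kernel $H$,
\begin{equation}\label{mult}
  \|aH\|\leq C_a\|H\|.
\end{equation}
If $a$ does not depend on $y$, then likewise $\|a\mu\|_w\leq C_a\|\mu\|_w$. The same
statements hold with $w'$ in place of $w$.

Since $1/w'\leq C\jb\xi^8e^{|\xi|}$, the Cauchy--Schwarz inequality gives
$|\int e^{-|X|^2}d\mu|\leq C\|\mu\|_{w'}$. Applying this to $e^{|X|^2}\mu$, and then
using the multiplier property, we get
\begin{equation}\label{pair}
  \Big|\int a\,d\mu\Big|\leq C_a\|\mu\|_{w'},\qquad
  |a[\mu,\nu]|\leq C_a\|\mu\|_{w'}\|\nu\|_{w'},
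\end{equation}
for coefficients in one and two variables, respectively. The coordinates of $X$ are
coefficients, so repeated multiplication gives
\begin{equation}\label{moments}
  \Big|\int X^\alpha d\mu\Big|\leq C^{|\alpha|+1}\|\mu\|_w.
\end{equation}
Summing the Taylor series of $\widehat\mu$, we see that
$|\widehat\mu(\xi)|\leq C\|\mu\|_w$ for $|\xi|\leq1$. As $m$ is integrable near zero,
uniformly in $\delta$, and $m\leq Cw$ for $|\xi|\geq1$, it follows that
\begin{equation}\label{Qbound}
  \|Q^{-1/2}\|\leq C.
\end{equation}

Finally we record the dual norm. For a continuous function $g$ on $\Sigma$, let
\[
  \|g\|_*=\sup_{\nu\neq0}\frac{|\int g\,d\overline\nu|}{\|\nu\|_w}.
\]
By the Hahn--Banach and Riesz theorems, this is the least value of
\[
  \|F\|_{1/w}=\Big((2\pi)^{-3}\int|\widehat F|^2w^{-1}d\xi\Big)^{1/2}
\]
among functions $F$ on $\bbR^3$ that equal $g$ on $\Sigma$. The balls $U_j$ have
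bounded overlap. The embedding $H^2\subset C^0$ and Poincar\'e's inequality, scaled to
these balls, together with~\eqref{wfacts}, give
\begin{equation}\label{sample}
\begin{split}
  \sum_j\sup_{U_j}|F-F(X_j)|^2
  &\leq C\big(h^{-1}\|\nabla F\|_{L^2}^2+h\|\nabla^2F\|_{L^2}^2\big)\\
  &\leq Ch^{-1}\|F\|_{1/w}^2.
\end{split}
\end{equation}

\subsection{Estimates for the terms of the expansion}\label{sec:terms}

The sum in~\eqref{Eform} has 16 terms. Hence the term of order $l$ in~\eqref{series}
is a sum of $16^l$ kernels, each of which is a product of $l$ of the coefficients
$a_\gamma$ with a function
\begin{equation}\label{H}
  H(z)=\binom{-1/2}{l}\delta^{4l-|\gamma|}z^\gamma e^{-l|z|^2}Q^{-1/2-l},
  \qquad2l\leq|\gamma|\leq3l.
\end{equation}
We will show that $|\widehat H|\leq(C\eps)^lw$.

Euler's integral for the gamma function gives
\[
  H(z)=\frac{(-1)^l\delta^{4l-|\gamma|}}{\sqrt\pi\,l!}
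  \int_0^\infty t^{l-1/2}e^{-t\delta^2}z^\gamma e^{-(t+l)|z|^2}dt.
\]
Put $s=t+l$ and $b=l+|\xi|^2/s$. Shifting the contour by $-i\xi/2s$, we find that the
Fourier transform of $z^\gamma e^{-s|z|^2}$ is bounded by
\[
  e^{-|\xi|^2/4s}\int_{\bbR^3}\Big(|z|+\frac{|\xi|}{2s}\Big)^{|\gamma|}e^{-s|z|^2}dz
  \leq C^ls^{-3/2}\Big(\frac bs\Big)^{|\gamma|/2}e^{-|\xi|^2/4s}.
\]
Now let $\lambda=\delta|\xi|$ and $v=\frac{|\xi|}{2\sqrt s}-\delta\sqrt s$, so that
$s\delta^2+|\xi|^2/4s=\lambda+v^2$. Using $t\leq s$ and $e^{l\delta^2}\leq e^l$, we
obtain
\begin{equation}\label{Hhat}
  |\widehat H(\xi)|\leq\frac{C^l}{l!}\,e^{-\lambda}\int_l^\infty
  \delta^{4l-|\gamma|}s^l\Big(\frac bs\Big)^{|\gamma|/2}e^{-v^2}\frac{ds}{s^2}.
\end{equation}
The algebraic factor in the integrand satisfies
\[
  \delta^{4l-|\gamma|}s^l\Big(\frac bs\Big)^{|\gamma|/2}
  =(\delta^2b)^{3l-|\gamma|}\big(\delta b\sqrt{b/s}\big)^{|\gamma|-2l}\leq\Phi^l,
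  \qquad\Phi=\delta b\big(\delta+\sqrt{b/s}\big).
\]

To bound $\Phi$, observe that the numbers $|\xi|/2\sqrt s$ and $\delta\sqrt s$ have
product $\lambda/2$ and difference $v$. Each is therefore at most
$\sqrt\lambda+|v|$. With $\tau=l+v^2$, this gives $b\leq8\tau+8\lambda$. There are two
possibilities.

If $\lambda\leq\tau$, then $b\leq16\tau$. Since $s\geq l$ and $\tau\geq l$, we get
$\Phi\leq C\delta\tau^{3/2}l^{-1/2}$.

If $\lambda>\tau$, then $b\leq16\lambda$ and $|\xi|/2\sqrt s\leq2\sqrt\lambda$. The
latter inequality forces $\delta\sqrt s\geq\sqrt\lambda/4$. Hence
$b/s\leq256\delta^2$, and $\Phi\leq C\delta^2\lambda$.

As $\tau^{3l/2}e^{-v^2/2}\leq C^ll^{3l/2}$ and $l^l\leq e^ll!$, in either case
\[
  \frac{\Phi^l}{l!}\,e^{-v^2/2}\leq\frac{(C\delta^2\lambda)^l}{l!}+(C\delta)^l.
\]
What remains of the integral in~\eqref{Hhat} satisfies
\begin{equation}\label{rest}
  e^{-\lambda}\int_1^\infty e^{-v^2/2}\frac{ds}{s^2}\leq Cw_0(\xi).
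\end{equation}
This is clear for $|\xi|\leq1$. For $|\xi|>1$ it follows from~\eqref{bessel}, which
shows that the integral over $(0,\infty)$ equals
$4\delta|\xi|^{-1}e^{\lambda/2}K_1(\lambda/2)$. We conclude that
\begin{equation}\label{Hfinal}
  |\widehat H(\xi)|\leq
  \Big[\frac{(C\delta^3|\xi|)^l}{l!}+(C\delta)^l\Big]w_0(\xi)
  \leq(C\eps)^lw(\xi).
\end{equation}
In the last step we used the first inequality in~\eqref{wfacts}, the bound
$(|\xi|/L)^le^{-|\xi|/L}\leq l!$, and $\delta^3L\leq\Lambda\eps$.

Applying~\eqref{mult} $l$ times, we see that the term of order $l$ in~\eqref{series}
has norm at most $(C\eps)^l$. Summation over $l$ proves the following.

\begin{theorem}\label{thm:exp}
Suppose that {\rm(I)} holds, or that {\rm(II)} holds with $c_0$ sufficiently small.
Then, for all sufficiently small $h$,
\begin{equation}
  \|\cG_0-Q^{-1/2}\|\leq C\Big(\delta+\frac{\delta^3}{h}\Big).
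\end{equation}
\end{theorem}

\section{Stability}\label{sec:stab}

Let $[X]$ denote the unit mass at $X$. We call $\mu=\sum_jc_j[X_j]$ a \emph{node
measure}, and write $|c|$ for the Euclidean norm of its weights. The
system~\eqref{mfs} asks for a node measure $\mu$ such that
\begin{equation}\label{weak}
  \cG_k[\mu,\nu]=\int f\,d\overline\nu\qquad\text{for every node measure }\nu.
\end{equation}

\subsection{The Laplace equation}\label{sec:lap}

We need to know that the high-frequency tail added to $w$ is harmless for node
measures. For any $R>0$,
\[
  \int e^{-|\xi|^2/R^2}|\widehat\mu|^2d\xi
  =\pi^{3/2}R^3\sum_{i,j}c_j\overline{c_i}\,e^{-R^2|X_i-X_j|^2/4}.
\]
By the separation of the nodes, there is a constant $\Lambda_0\geq2$, depending only
on $\beta$, such that the off-diagonal row sums are at most $1/2$ when
$R\geq\Lambda_0/h$. The double sum then lies between $|c|^2/2$ and $3|c|^2/2$. The
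upper bound gives
\begin{equation}\label{sieve}
  \int_{|\xi|\leq R}|\widehat\mu|^2d\xi\leq CR^3|c|^2,\qquad R\geq\Lambda_0/h.
\end{equation}
Now take $R=\Lambda_0/h$. By~\eqref{sieve}, applied on dyadic shells, there is an
absolute constant $T\geq1$ such that the region $|\xi|>TR$ contributes at most half of
the Gaussian integral. We fix $\Lambda=T\Lambda_0$, so that $L=TR$, and obtain
\begin{equation}\label{ingham}
  \int_{|\xi|\leq L}|\widehat\mu|^2d\xi\geq C^{-1}L^3|c|^2.
\end{equation}
Using~\eqref{sieve} on dyadic shells once more, then~\eqref{ingham} and the
monotonicity of $w$, we get
\[
  \int_{|\xi|>L}w|\widehat\mu|^2d\xi\leq Cw(L)L^3|c|^2
  \leq C\int_{|\xi|\leq L}w|\widehat\mu|^2d\xi.
\]
Since $w\leq Cm$ for $|\xi|\leq L$, and $m>0$, every node measure satisfies
\begin{equation}\label{coerc}
  Q^{-1/2}[\mu,\mu]=(2\pi)^{-3}\int m|\widehat\mu|^2d\xi\geq C^{-1}\|\mu\|_w^2.
\end{equation}
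Combining this with Theorem~\ref{thm:exp} and~\eqref{Qbound}, we have

\begin{theorem}\label{thm:lap}
Suppose that {\rm(I)} holds, or that {\rm(II)} holds with $c_0$ sufficiently small.
For all sufficiently small $h$ we have $\|\cG_0\|\leq C$, and every node measure
satisfies
\begin{equation}
  \Re\cG_0[\mu,\mu]\geq C^{-1}\|\mu\|_w^2.
\end{equation}
In particular, the system~\eqref{mfs} is uniquely solvable when $k=0$.
\end{theorem}

\subsection{The Helmholtz equation}

For $k>0$ we prove a G\aa rding inequality and then follow the duality argument of
Schatz~\cite{Schatz}.

The functions $\cos kr$, $a_1=(\cos kr-1)/r^2$ and $a_2=i(\sin kr)/r$ are entire in
$r^2$, and so are coefficients. By~\eqref{QE}, $r^2=|z|^2+\delta a_3$ for another
coefficient $a_3$. Consequently
\begin{multline}\label{helm}
  \cG_k-Q^{-1/2}=(\cos kr)(\cG_0-Q^{-1/2})+\delta a_1a_3Q^{-1/2}
  +a_1\delta^2|z|^2Q^{-3/2}\\
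  +a_1|z|^4Q^{-3/2}+a_2.
\end{multline}
The first three terms on the right have norm $O(\eps)$, by~\eqref{mult} together with
Theorem~\ref{thm:exp}, \eqref{Qbound} and~\eqref{Hfinal}, respectively. The last term
is covered by~\eqref{pair}.

The fourth term is a sum of coefficients times functions of the form~\eqref{H}, but
with $l=1$ and $|\gamma|=4$. The estimate~\eqref{Hhat} still holds, and its algebraic
factor is now $b^2/s$. If $\lambda>\tau$, this is at most $C\delta^2\lambda$, as
before. If $\lambda\leq\tau$, it is at most $C\tau^3\jb\xi^{-2}$, because $b\leq16\tau$
and $1/s\leq\min(1,b/|\xi|^2)$. By~\eqref{rest} and~\eqref{wfacts}, the Fourier
transform is bounded by $C(\eps w+w')$. We split it into two parts, bounded by
$C\eps w$ and $Cw'$, and apply~\eqref{mult} with the corresponding weight. Altogether,
\[
  \big|(\cG_k-Q^{-1/2})[\mu,\nu]\big|
  \leq C\eps\|\mu\|_w\|\nu\|_w+C\|\mu\|_{w'}\|\nu\|_{w'}.
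\]
It follows that $\|\cG_k\|\leq C$. For a node measure $\mu$, let
\[
  \cR(\mu)=\sup\big\{|\cG_k[\mu,\nu]|:\ \nu\text{ a node measure},\ \|\nu\|_w\leq1\big\}.
\]
When $\eps$ is small, \eqref{coerc} now gives
\begin{equation}\label{garding}
  \|\mu\|_w^2\leq C\,\cR(\mu)\|\mu\|_w+C\|\mu\|_{w'}^2.
\end{equation}

The last term is controlled by finitely many moments of $\mu$. Indeed, the region
$|\xi|>R$ contributes at most $R^{-2}\|\mu\|_w^2$ to $\|\mu\|_{w'}^2$. On
$|\xi|\leq R$ we truncate the Taylor series of $\widehat\mu$ and bound its tail
by~\eqref{moments}. Thus, for each $\kappa>0$, there are $M$ and $C_\kappa$,
independent of $h$ and $\delta$, such that
\begin{equation}\label{finite}
  \|\mu\|_{w'}\leq\kappa\|\mu\|_w+C_\kappa\sum_{|\alpha|\leq M}\Big|\int X^\alpha d\mu\Big|.
\end{equation}

Fix $\alpha$. Let $V$ solve the Helmholtz equation in $D_-$ and in $D_+$, with
boundary values $x^\alpha$ from both sides and the outgoing condition at infinity.
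Such a function exists by our assumption on $k$. It is smooth up to $\Gamma$ from each
side, and in case~(II) it is analytic up to $\Gamma$ from each side~\cite{MorNir}. By
Green's formula it is a single layer potential,
\[
  V(y)=\int_\Gamma G_k(x,y)\varphi(x)\,dS(x),
\]
with a smooth density $\varphi$. The one-sided regularity shows that
$V(y+\delta n(y))$, defined for $\delta\geq0$, extends to a coefficient. At
$\delta=0$ it equals $y^\alpha$, and hence
\[
  V(y+\delta n(y))=Y^\alpha+\delta a(y,\delta)
\]
for some coefficient $a$. Define $\nu$ by $d\overline\nu=\varphi\,dS$. Then
\eqref{pair} gives
\begin{equation}\label{dual}
  \Big|\cG_k[\mu,\nu]-\int Y^\alpha d\mu\Big|\leq C_\alpha\delta\|\mu\|_w.
\end{equation}

We have $\|\nu\|_w\leq C_\alpha$, by the trace theorem and the bound
$w\leq C\jb\xi^{-2}$. To replace $\nu$ by a node measure, partition $\Sigma$ into
Borel sets $\Sigma_j\subset U_j$, and let $\nu_h=\sum_j\nu(\Sigma_j)[X_j]$. By
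\eqref{sample} and $N\leq Ch^{-2}$,
\[
  \Big|\int F\,d(\nu-\nu_h)\Big|\leq C_\alpha h^2\sum_j\sup_{U_j}|F-F(X_j)|
  \leq C_\alpha h^{1/2}\|F\|_{1/w}.
\]
Therefore $\|\nu-\nu_h\|_w\leq C_\alpha h^{1/2}$, and~\eqref{dual} yields
\[
  \Big|\int Y^\alpha d\mu\Big|\leq C_\alpha\cR(\mu)+C_\alpha(\delta+h^{1/2})\|\mu\|_w.
\]
We insert this in~\eqref{finite}, and the result in~\eqref{garding}. Choosing first
$\kappa$ and then $h$ small, we absorb the multiples of $\|\mu\|_w^2$ on the right.
Together with Theorem~\ref{thm:lap}, this establishes the next result.

\begin{theorem}\label{thm:stab}
Let $k\geq0$, with $k^2$ not a Dirichlet eigenvalue of $D_-$. Suppose that {\rm(I)}
holds, or that {\rm(II)} holds with $c_0$ sufficiently small. For all sufficiently
small $h$ we have $\|\cG_k\|\leq C$, and every node measure satisfies
\begin{equation}\label{infsup}
  \|\mu\|_w\leq C\,\cR(\mu).
\end{equation}
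In particular, the system~\eqref{mfs} is uniquely solvable.
\end{theorem}

\begin{remark}
By~\eqref{ingham}, $\|\mu\|_w^2\geq C^{-1}h^{-1}e^{-\Lambda\delta/h}|c|^2$. Applying
this to both measures in~\eqref{infsup}, we find that the inverse of the MFS matrix
has Euclidean norm at most $Che^{\Lambda\delta/h}$. The error estimates below avoid
this exponential factor because they use only the norm $\|\cdot\|_w$. They refer to
exact arithmetic.
\end{remark}

\section{Collocation error}\label{sec:err}

Let $\mu$ solve~\eqref{weak}, and let $e=f-u_N$ be the residual on $\Gamma$. We have
$\cR(\mu)\leq\|f\|_*$ and $\int u_N\,d\overline\nu=\cG_k[\mu,\nu]$ for every measure
$\nu$. Theorem~\ref{thm:stab} therefore shows that
\begin{equation}\label{resid}
  \|e\|_*\leq C\|f\|_*,\qquad e(X_j)=0,\quad j=1,\dots,N.
\end{equation}
If $f$ is $C^\infty$ in case~(I), or analytic in case~(II), it is a coefficient. By
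\eqref{pair}, $\|f\|_*$ is then bounded independently of $h$ and $\delta$. It remains
to show that a function with the properties~\eqref{resid} is small between the nodes.

\subsection{Smooth data}

Fix $X\in\Sigma$. We will construct a measure $\sigma$ of small norm such that
$\sigma-[X]$ is a node measure. Then~\eqref{resid} gives
\begin{equation}\label{power}
  |e(X)|=\Big|\int e\,d\overline\sigma\Big|\leq C\|f\|_*\|\sigma\|_w.
\end{equation}
Put
\[
  q=\Big\lfloor\frac{\delta}{4224\,h}\Big\rfloor,\qquad R=264\,qh\leq\frac{\delta}{16}.
\]
If $q=0$, we take $\sigma=[X]$, for which $\|\sigma\|_w\leq C\delta^{-1/2}$
by~\eqref{wfacts}. Suppose then that $q\geq1$. Near $X$, write $\Sigma$ as a graph
$t\mapsto P(t)$ over its tangent plane, with $t\in\bbR^2$ and $P(0)=X$. Let $t_j$ be
the parameters of the nodes that lie over the disk $|t|\leq R$.

We claim that every real polynomial $p$ of degree at most $q$ satisfies
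\begin{equation}\label{norming}
  |p(0)|\leq2\max_j|p(t_j)|.
\end{equation}
To see this, let $p_1=(1-|t|^2/R^2)^qp$, and let $|p_1|$ attain its maximum $M>0$ on
the disk at $t_*$. We have $|p|\leq(4/3)^qM$ for $|t|\leq R/2$. Chebyshev's inequality
along diameters then gives $|p|\leq(16/3)^qM$ for $|t|\leq R$. It follows that
$1-|t_*|^2/R^2\geq3/16$, and so $|t_*|\leq10R/11$. Within distance $R/22$ of $t_*$,
Bernstein's inequality on segments of half-length $R/22$ gives
$|\nabla p_1|\leq66qM/R$. Some $t_j$ lies within $2h$ of $t_*$, and at that point
\[
  |p(t_j)|\geq|p_1(t_j)|\geq M-132\,qhM/R=M/2\geq|p(0)|/2.
\]
This proves~\eqref{norming}.

By the Hahn--Banach theorem there are real numbers $l_j$, with $\sum|l_j|\leq2$, such
that $\sigma=[X]-\sum_jl_j[X_j]$ annihilates all polynomials in $t$ of degree at most
$q$. The total variation of $\sigma$ is at most $3$.

In case~(II), $P$ extends holomorphically to a complex ball whose radius is
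independent of $X$ and $\delta$. For complex $|t|\leq\delta/8$ we have
$|P(t)-X|\leq2|t|$, so $e^{-i\xi\cdot P(t)}$ is bounded there by
$e^{\delta|\xi|/4}$. On the real disk $|t|\leq\delta/16$, it differs from its Taylor
polynomial of degree $q$ by at most $2^{-q}e^{\delta|\xi|/4}$. Hence
\begin{equation}\label{sigmahat}
  |\widehat\sigma(\xi)|\leq C2^{-q}e^{\delta|\xi|/4},\qquad|\xi|\leq L.
\end{equation}
In case~(I) we first replace $P$ by its Taylor polynomial of a fixed degree $M'$. For
$|t|\leq R$ and $|\xi|\leq L$, this changes $e^{-i\xi\cdot P(t)}$ by at most
$C_{M'}L\delta^{M'+1}$. Since $\delta\leq h^{1/2}$ and $2^{-q}\geq h^A$, the change is
less than $2^{-q}$ if $M'$ is large enough in terms of $A$ and $h$ is small. The
preceding argument applies to the polynomial, so~\eqref{sigmahat} holds in this case
too.

For $|\xi|>L$ we use only $|\widehat\sigma|\leq3$. As $\delta L\geq2\delta/h$, we
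obtain
\[
  \|\sigma\|_w^2\leq C4^{-q}\int w_0\,e^{\delta|\xi|/2}d\xi+Cw_0(L)L^3
  \leq\frac C\delta\big(4^{-q}+e^{-\delta/h}\big).
\]
By~\eqref{power}, this bounds the residual on $\Gamma$. The solution of~\eqref{bvp}
depends continuously on its boundary data in the maximum norm~\cite{CK}, and we arrive
at the main result.

\begin{theorem}\label{thm:main}
Let $k\geq0$, with $k^2$ not a Dirichlet eigenvalue of $D_-$. Suppose that {\rm(I)}
holds and $f$ is $C^\infty$, or that {\rm(II)} holds with $c_0$ sufficiently small and
$f$ is real-analytic. Then, for all sufficiently small $h$ and all quasi-uniform node
sets with constant $\beta$, the system~\eqref{mfs} has a unique solution, and
\begin{equation}
  \sup_{\overline D}|u-u_N|\leq C_f\,\delta^{-1/2}e^{-\theta\delta/h}.
\end{equation}
Here $\theta>0$ is an absolute constant, and $C_f$ is independent of $h$, $\delta$ and
the nodes.
\end{theorem}

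The proof gives $\theta=(\log2)/4224$, a value we have not tried to improve. Taking
the largest permitted offset in each case, we obtain

\begin{corollary}
Under the hypotheses of Theorem~{\rm\ref{thm:main}}, the choice
$\delta=Ah\log(1/h)$ in case~{\rm(I)} gives a uniform error $O(h^{\theta A-1/2})$. The
choice $\delta=c_0h^{1/3}$ in case~{\rm(II)} gives a uniform error
$O(\exp(-cN^{1/3}))$, for some $c>0$.
\end{corollary}

\subsection{Continuous data}

In practice $\delta$ is often a fixed multiple of $h$. Theorem~\ref{thm:main} does not
give convergence in this regime, so we turn to the mean square error. Suppose that
$h\leq\delta\leq\kappa h$ for a fixed $\kappa$. This falls under case~(I) when $h$ is
small, and we now allow the constants to depend on $\kappa$.

Extend $e$ to a function $F$ with $\|F\|_{1/w}=\|e\|_*$. It vanishes at the points
$X_j$, and each $\Sigma\cap U_j$ has area $O(h^2)$. By~\eqref{sample}
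and~\eqref{resid},
\begin{equation}\label{L2}
  \|f-u_N\|_{L^2(\Gamma)}\leq Ch^{1/2}\|f\|_*.
\end{equation}
This gives convergence for smooth $f$.

Now let $f$ be merely continuous. Choose $\psi\in C_0^\infty(\bbR^3)$, supported in
the ball of radius $\beta/5$, with $0\leq\psi\leq1$ and $\psi(0)=1$. The terms of
\[
  F(X)=\sum_jf(x_j)\,\psi\Big(\frac{X-X_j}{h}\Big)
\]
have disjoint supports, so $|F|\leq\max|f|$. Since $\delta\leq\kappa h$, we have
$w\asymp\jb\xi^{-2}(1+h|\xi|)^{-4}$, and therefore
\[
  \|F\|_{1/w}^2\leq C\big(\|F\|_{H^1}^2+h^4\|F\|_{H^3}^2\big)
  \leq CNh\max|f|^2\leq Ch^{-1}\max|f|^2.
\]
The data $f$ and $F|_\Sigma$ agree at the nodes, and so produce the same $u_N$.
Applying~\eqref{L2} to $F|_\Sigma$, we find that
$\|u_N\|_{L^2(\Gamma)}\leq C\max|f|$. The linear maps $f\mapsto u_N$ are thus
uniformly bounded from $C(\Gamma)$ to $L^2(\Gamma)$, and they converge on the dense
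subspace of smooth functions. Convergence of the boundary values in $L^2(\Gamma)$
implies locally uniform convergence in $D$, by the Poisson representation. We have
proved

\begin{theorem}\label{thm:cont}
Let $\Gamma$ be $C^\infty$, and let $k\geq0$, with $k^2$ not a Dirichlet eigenvalue of
$D_-$. Fix $\kappa\geq1$, and let $h\to0$ through any quasi-uniform node sets with
constant $\beta$, with $h\leq\delta\leq\kappa h$. Then, for every continuous $f$, we
have $u_N\to f$ in $L^2(\Gamma)$, and $u_N\to u$ uniformly on compact subsets of $D$.
\end{theorem}

\section{Conclusions}

Theorems~\ref{thm:stab}, \ref{thm:main} and~\ref{thm:cont} show that the square
collocation system of the MFS is solvable and convergent on arbitrary smooth closed
surfaces in $\bbR^3$. No oversampling is needed, and the nodes need no structure
beyond quasi-uniformity. The reason is that, seen from the middle surface, the kernel
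is a positive definite one plus a local expansion whose terms shrink by a factor
$O(\delta+\delta^3/h)$ at each order.

The results have limits. They require the sources to approach the boundary as the
nodes are refined, and they say nothing about a fixed source surface or about
boundaries with edges. We do not know whether the exponent $1/3$ in case~(II) is
optimal. It is this restriction that separates our rate $\exp(-cN^{1/3})$ from
$\exp(-cN^{1/2})$, which would be the direct counterpart of the geometric convergence
known in the plane.

\end{document}
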